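\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Wh}{Wh}

\title{Tame and wild free deformation retractions of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorelov proved that a compact polyhedron collapses to a subpolyhedron exactly when there is a
piecewise-linear free deformation retraction onto it. We show that it suffices for the trajectories
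to form a semialgebraic, or o-minimal, family. With no tameness assumption the equivalence fails
already in dimension four. We do not settle dimension three, but we show that the equivalence there
would imply a cancellation law for stable Andrews--Curtis classes. We also prove Isbell's claim that
all injective metric spaces are freely contractible, and answer a question of Melikhov on semi-free
retractions.
\end{abstract}

\maketitle

\section{Introduction}

Collapsibility is defined through triangulations, and it is an old problem to recognise it without
them. The natural candidate for a topological description is due to Isbell~\cite{Is}. A strong
deformation retraction $h\colon X\times I\to X$ is \emph{free} if
$h_t\circ h_s=h_{\max(s,t)}$ for all $s,t$. A space is \emph{freely contractible} if it has a free
deformation retraction to a point. The following theorem was stated by Piergallini and proved by
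Gorelov.

\begin{theorem*}[\cite{Go}]
A compact polyhedron $P$ collapses to a subpolyhedron $Q$ if and only if $P$ has a piecewise-linear
free deformation retraction onto $Q$.
\end{theorem*}

We ask how much regularity of $h$ is really needed. None is needed when $Q$ is a point and
$\dim P\le2$~\cite{Is}. From dimension five on, some is needed, since there are non-collapsible
polyhedra homeomorphic to balls~\cite{BCC}. Apart from the case of $3$-manifolds, dimensions three
and four have remained undecided; see~\cite[Sections 1 and 6]{Go}.

Our first result weakens the hypothesis in all dimensions. Fix an o-minimal expansion of the real
field. The reader may take ``definable'' to mean ``semialgebraic'' or ``globally subanalytic''.

\begin{theorem}\label{t:tame}
A compact polyhedron $P$ collapses to a subpolyhedron $Q$ if and only if $P$ has a free deformation
retraction $h$ onto $Q$ whose trajectory relation
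\[
  \{(x,h_t(x)) \mid x\in P,\ t\in I\}\subseteq P\times P
\]
is definable.
\end{theorem}

The map $h$ itself is only assumed to be continuous. The proof in~\cite{Go} depends on $h$ being
affine on simplices. Ours is instead an induction on dimension, which rests on Shiota's o-minimal
Hauptvermutung~\cite{Sh}. It also gives a metric characterisation of collapsibility that mentions no
cell structure, as asked for in~\cite{Go}.

\begin{corollary}
A compact polyhedron is collapsible if and only if its topology is induced by a definable, uniquely
geodesic metric. This metric can then be chosen semialgebraic and CAT(0).
\end{corollary}

For earlier results on the collapsibility of complexes with piecewise Euclidean CAT(0) metrics, see
Adiprasito and Benedetti~\cite{AB}.

Our second result settles dimension four. It also shows that Gorelov's theorem fails if piecewise
linearity is lost at a single instant.

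\begin{theorem}\label{t:four}
For every $m\ge4$ there is a non-collapsible compact $m$-dimensional polyhedron $P$ with a free
deformation retraction to a point that is piecewise linear on $P\times[0,t]$ for every $t<1$.
\end{theorem}

Three older ideas enter the construction. The obstruction to collapsing is a Whitehead torsion in the
complement of a singular point, in the spirit of Cohen~\cite{Co77} and of~\cite{BCC}. This torsion is
pushed into the singular point by an infinite swindle, as in Mazur's work~\cite{Ma}. To carry out the
swindle using collapses alone, and without raising the dimension beyond four, we prove a relative
form of a theorem of Kreher and Metzler~\cite{KM}.

We have not decided dimension three. The same construction does show that a positive answer would have
an algebraic consequence which, as far as we know, is open. For group presentations $\mathcal P$ and
$\mathcal P'$, let $\mathcal P\sqcup\mathcal P'$ be their union on disjoint sets of generators.

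\begin{theorem}\label{t:three}
Let $\mathcal P$ and $\mathcal P'$ be balanced presentations of the trivial group such that
$\mathcal P\sqcup\mathcal P'$ is stably Andrews--Curtis trivial. Then some freely contractible
compact polyhedron of dimension at most three collapses to a presentation complex of $\mathcal P$.
Hence, if all such polyhedra are collapsible, then $\mathcal P$ is stably Andrews--Curtis trivial.
\end{theorem}

Finally, Isbell~\cite{Is} claimed that injective metric spaces are freely contractible.
Gorelov~\cite{Go} found a gap in the argument, proved the claim for proper spaces, and left the
general case as a conjecture. We prove it.

\begin{theorem}\label{t:inj}
Every injective metric space has a free deformation retraction to each of its points.
\end{theorem}

Melikhov's question on semi-free retractions is answered, in the negative, in the last section.

\subsection{Notation}
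We write $I=[0,1]$, and PL stands for piecewise linear. Polyhedra are compact unless they are visibly
unbounded subsets of a product with $\R$. The cone over $X$ with a new vertex $c$ is $c*X$. For a
simplex or ball $D$, we write $\mathring D$ and $\partial D$ for its interior and boundary as a
manifold. The $k$-skeleton of a complex $K$ is $\sk_kK$.

\section{Preliminaries}

\subsection{Collapsibility}
We write $X\searrow Y$ if the polyhedron $X$ collapses to $Y$. The following facts are standard;
see~\cite{Ze,RS} and, for the last one, also~\cite[Section 3]{Go}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:exc} Whether $X\searrow Y$ depends only on the pair
  $(\overline{X\setminus Y},\,Y\cap\overline{X\setminus Y})$. In particular, if $X\searrow Y$ and
  $X\cap Z\subseteq Y$, then $X\cup Z\searrow Y\cup Z$. We use this without comment.
\item\label{C:prod} If $X\searrow Y$ and $Z_0\subseteq Z$, then
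  $X\times Z\searrow(X\times Z_0)\cup(Y\times Z)$.
\item\label{C:cone} Cones are collapsible. If $X\searrow Y$, then $c*X\searrow X\cup(c*Y)$. So a cone
  over a collapsible polyhedron collapses to its base.
\item\label{C:simp} If $X\searrow Y$, then every triangulation of $(X,Y)$ has a subdivision that
  collapses simplicially, and so does the barycentric subdivision of the latter. The steps of a
  simplicial collapse can be arranged in order of non-increasing dimension. A collapsible polyhedron
  collapses to each of its points.
\item\label{C:cyl} Suppose that a subpolyhedron of $X\times[a,b]$ contains $X\times\{b\}$, and
  contains $\{x\}\times[s,b]$ whenever it contains $(x,s)$. Then it collapses to $X\times\{b\}$.
\end{enumerate}

\subsection{Free deformation retractions}
Let $h$ be a free deformation retraction of $P$ onto $Q$. The \emph{trajectory} of $x$ is
$\gamma_x=h(\{x\}\times I)$, and we write $y\preceq x$ if $y\in\gamma_x$. Freeness has the following
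immediate consequences.

The times $t$ with $h_t(x)=x$ form a segment $[0,t_x]$, and $h_s(w)=x$ implies $s\le t_x$. The
relation $\preceq$ is a partial order, and $h_t(x)\preceq h_s(x)$ for $s\le t$. So the path
$t\mapsto h_t(x)$ has connected point-inverses, and $\gamma_x$ is an arc if $x\notin Q$.

We call $A\subseteq P$ \emph{invariant} if $Q\subseteq A$ and $h_t(A)\subseteq A$ for all $t$. The
closure of an invariant set is invariant.

We shall use the easy half of Gorelov's theorem: a collapse gives a PL free deformation retraction.
We also use that free deformation retractions of $X$ onto $Y$ and of $Y$ onto $Z$ concatenate to a
free one~\cite[Lemma 1]{Go}.

\subsection{Definable sets}
Triangulation and dimension theory of definable sets can be found in~\cite{vdD}. If $S$ is definable
and non-empty, then $\dim\overline S=\dim S$. A definable subset of $S$ of the same dimension has
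interior points in $S$. The points of discontinuity of a definable map on $S$ form a definable set of
smaller dimension. In a definable family, the members of a given dimension form a definable
subfamily. We need three further theorems.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D:hardt} (Hardt triviality \cite[Chapter 9]{vdD}.) For a continuous definable map
  $g\colon U\to Z$, there is a finite definable partition of $Z$ such that $g$ is definably
  homeomorphic to a product projection over each piece.
\item\label{D:fun} (\cite[Theorem 2.2]{Sh}.) A continuous definable function on a compact definable
  set becomes PL in a suitable definable triangulation of that set.
\item\label{D:haupt} (\cite[Theorem 2.1]{Sh}.) Definably homeomorphic pairs of compact polyhedra are
  PL homeomorphic.
\end{enumerate}
For a compact definable pair $(X,A)$, we write $X\searrow A$ if the polyhedral pair given by a
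definable triangulation collapses. By~\ref{D:haupt}, the choice of triangulation does not matter. So
this relation extends the usual one, is transitive, and satisfies~\ref{C:exc} and~\ref{C:prod}.

\section{Collapsing definable sets}

The point of this section is that the relation $X\searrow A$ depends only on the space
$X\setminus A$, and can be checked fibrewise.

\begin{lemma}\label{l:sub}
Let $f\ge0$ be a continuous definable function on a compact definable set. Then
$\{f\le\eps\}\searrow\{f=0\}$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
By~\ref{D:fun}, we may assume that $f$ is affine on the simplices of a triangulation. Let $\eps$ be
less than all positive values of $f$ at vertices. Go through the simplices $\sigma$ that meet
$\{f=\eps\}$ in order of decreasing dimension, and collapse the convex cell
$\sigma\cap\{f\le\eps\}$ from its face $\sigma\cap\{f=\eps\}$.
\end{proof}

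\begin{lemma}\label{l:exc}
Let $(X,A)$ and $(X',A')$ be compact definable pairs such that $X\setminus A$ and $X'\setminus A'$
are definably homeomorphic. If $X\searrow A$, then $X'\searrow A'$.
\end{lemma}

\begin{proof}
By~\ref{C:simp}, we may assume that $X$ is a complex that collapses simplicially to a full subcomplex
$A$. Let $f\colon X\to I$ be the simplicial map with $f^{-1}(0)=A$, and let $0<\eps<1$. The cells of
$\{f\ge\eps\}$ that do not lie in $\{f=\eps\}$ are the sets $\sigma\cap\{f\ge\eps\}$ with
$\sigma\notin A$. They have the same dimensions and incidences as the simplices $\sigma$. So the
given sequence of collapses shows that $\{f\ge\eps\}\searrow\{f=\eps\}$.

Transfer $f$ to $X'\setminus A'$ by the homeomorphism, and extend it by zero on $A'$. The resulting
function $f'$ is definable. It is continuous because homeomorphisms are proper. The pair
$(\{f'\ge\eps\},\{f'=\eps\})$ is definably homeomorphic to the pair above, so
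$X'\searrow\{f'\le\eps\}$. For small $\eps$, Lemma~\ref{l:sub} finishes the proof.
\end{proof}

\begin{lemma}\label{l:fib}
Let $(X,A)$ be a compact definable pair, and let $g\colon X\setminus A\to Z$ be a continuous definable
map to a compact definable set. If $A\cup g^{-1}(z)\searrow A$ for every $z\in Z$, then
$X\searrow A$.
\end{lemma}

\begin{proof}
By~\ref{D:hardt}, we can triangulate $Z$ so that $g$ is trivial over each open simplex. List the
simplices as $\sigma_1,\dots,\sigma_m$ in order of non-decreasing dimension. The sets
$X_k=A\cup g^{-1}(\sigma_1\cup\dots\cup\sigma_k)$ are compact. Pick $z\in\mathring\sigma_k$ and put
$F=A\cup g^{-1}(z)$. Then $X_k\setminus X_{k-1}$ is definably homeomorphic to
$\mathring\sigma_k\times(F\setminus A)$. This is exactly the set removed in the collapse
\[
  \sigma_k\times F\searrow(\partial\sigma_k\times F)\cup(\sigma_k\times A).
\]
So $X_k\searrow X_{k-1}$ by Lemma~\ref{l:exc}.
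\end{proof}

\section{Collapsibility and definable trajectories}

A PL map has a semialgebraic trajectory relation, so one direction of Theorem~\ref{t:tame} is known.
The other direction is the case $(Y,A)=(P,Q)$ of the following statement.

\begin{proposition}\label{p:inv}
Let $h$ be a free deformation retraction of $P$ onto $Q$ for which $\preceq$ is definable. If
$A\subseteq Y$ are compact definable invariant subsets of $P$, then $Y\searrow A$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim(Y\setminus A)$. Both $Y$ and $A$ deformation retract onto $Q$, so
$H_*(Y,A)=0$. If $d\le1$, it follows that $Y/A$ is a tree, and hence $Y\searrow A$.

Let $d\ge2$. For $x\in Y\setminus A$, put $U(x)=\{w\in Y\mid x\preceq w\}$. This set lies in
$Y\setminus A$ because $A$ is invariant. We shall construct compact definable invariant sets
$A\subseteq A_1\subseteq A_2\subseteq A_3\subseteq Y$, each of which collapses to the preceding one.

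\emph{Step 1: the points with large $U(x)$.} Let
\[
  T=\{x\in Y\setminus A\mid\dim U(x)=d\},\qquad
  T'=\{y\in Y\setminus A\mid y\prec x\text{ for some }x\in T\}.
\]
These sets are definable, $T'\subseteq T\subseteq\overline{T'}$, and $A\cup T$ is invariant. We claim
that $\dim T'\le1$.

Let $y=h_s(x)\ne x$ with $x\in T$. Then $s>t_x$. Choose a rational $t\in(t_x,s)$ and put $z=h_t(x)$,
so that $y\in\gamma_z$. If $h_r(w)=x$, then $r\le t_x<t$, and so $h_t(w)=z$. Thus
$U(x)\subseteq h_t^{-1}(z)$, and this fibre contains a non-empty open subset of $Y\setminus A$. For
each $t$, only countably many fibres of $h_t$ can do so. Therefore $T'$ is covered by countably many
trajectories. Each is a definable arc or a point, and the claim follows from Baire's theorem.

Put $A_1=A\cup\overline T$. It is invariant, and $A_1\searrow A$ by the case $d\le1$.

\emph{Step 2: an invariant neighbourhood.} On $Y$ consider the function
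\[
  \mu(x)=\max_{y\preceq x}\dist(y,A_1)=\max_{t\in I}\dist(h_t(x),A_1).
\]
The first expression shows that $\mu$ is definable, and the second that it is continuous. It does not
increase along trajectories, and its zero set is $A_1$. So for small $\eps>0$ the set
$A_2=\{\mu\le\eps\}$ is invariant, and $A_2\searrow A_1$ by Lemma~\ref{l:sub}.

\emph{Step 3: the first-entry map.} For $x\in Y\setminus A_2$, let $g(x)$ be the greatest element of
$\gamma_x\cap A_2$ with respect to $\preceq$. The map $g\colon Y\setminus A_2\to A_2$ is definable,
and $g(h_t(x))=g(x)$ whenever $h_t(x)\notin A_2$. Since $\mu(g(x))=\eps$, the point $g(x)$ is not in
$A\cup T$. As $g^{-1}(z)\subseteq U(z)$, all fibres of $g$ have dimension less than $d$.

Let $Z$ be the set of points at which $g$ is discontinuous; then $\dim Z<d$. If $h_t(x)\notin A_2$,
then $g=g\circ h_t$ near $x$, so continuity of $g$ at $h_t(x)$ implies continuity at $x$. Hence
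$A_2\cup Z$ is invariant, and so is $A_3=A_2\cup\overline Z$. By induction, $A_3\searrow A_2$.

\emph{Step 4.} The map $g$ is continuous on $Y\setminus A_3$. For each $z$, the set
$A_3\cup g^{-1}(z)$ is therefore compact. It is also definable and invariant, so it collapses to
$A_3$ by induction. Lemma~\ref{l:fib} now gives $Y\searrow A_3$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\rho$ be a definable, uniquely geodesic metric on $P$, and fix $p\in P$. Let $h_t(x)$ be the
point of the geodesic from $p$ to $x$ at distance $\min\{\rho(p,x),(1-t)\diam P\}$ from $p$. In a
compact uniquely geodesic space, geodesics depend continuously on their
endpoints~\cite[Chapter I.3]{BH}. So $h$ is continuous, and it is free by uniqueness. Its trajectory
relation is given by the equation $\rho(x,y)+\rho(y,p)=\rho(x,p)$. Thus Theorem~\ref{t:tame} applies.

Conversely, a collapsible polyhedron is PL homeomorphic to a finite CAT(0) cube complex
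(see~\cite{vdV,Ch} and the account in~\cite[Section 1]{Go}). Its cubes are convex, so every geodesic
is a broken line with at most one segment in each cube. The distance is thus the minimum length of a
broken line with a bounded number of segments, each lying in a cube. This is a semialgebraic
function.
\end{proof}

\section{Flips and collapsing in cylinders}

Kreher and Metzler~\cite{KM} proved that if an $n$-polyhedron can be deformed to a point through
polyhedra of dimension at most $n+1$, then it has an $n$-dimensional expansion whose product with $I$
is collapsible (see also~\cite[Chapter XI]{HMS}). We need a relative version that controls how the
result of the collapse lies in the cylinder, and we prove one from scratch. The flips below are a form
of the transient moves of~\cite{Wr,KM}.

Fix $n\ge2$ and a polyhedron $B$ with $\dim B<n$. A \emph{polyhedron over $B$} is a polyhedron of
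dimension at most $n$ that contains $B$. We consider these up to PL homeomorphisms fixing $B$.

\begin{definition}
Let $Z$ be a polyhedron over $B$, and let $\Sigma\subseteq Z\setminus B$ be a PL $n$-sphere. Let
$D,D'\subset\Sigma$ be PL $n$-balls such that $\mathring D$ and $\mathring D'$ are disjoint and open
in $Z$. We then say that $Z\setminus\mathring D$ and $Z\setminus\mathring D'$ differ by a
\emph{flip}. Let $\sim$ be the equivalence relation on polyhedra over $B$ generated by flips and
collapses.
\end{definition}

\subsection{Homotopies of attaching maps}

\begin{lemma}\label{l:cone}
Let $X$ be a triangulated polyhedron over $B$, and let $W$ be a simplicially collapsible subcomplex
disjoint from $B$. Form $X^*$ by deleting the open $n$-simplices of $W$ and attaching the cone
$w*\sk_{n-1}W$. Then $X\sim X^*$.
\end{lemma}

\begin{proof}
Arrange a collapse of $W$ so that it begins by removing the $n$-simplices
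$\sigma_1,\dots,\sigma_m$ with free faces $\tau_1,\dots,\tau_m$. What remains is a collapsible complex
$W'$ of dimension less than $n$. By~\ref{C:cone}, $X\cup(w*W')\searrow X$.

Starting from $X\cup(w*W')$, replace $\sigma_k$ by $w*\tau_k$ for $k=m,\dots,1$ in turn. No $\tau_l$
with $l<k$ is a face of $\sigma_k$. So just before the $k$th replacement, all proper faces of the
simplex $w*\sigma_k$ other than $w*\tau_k$ are present. The replacement is therefore a flip in the
sphere $\partial(w*\sigma_k)$. The final result is $X^*$.
\end{proof}

Let $\varphi\colon S^{n-1}\to X\setminus B$ be a PL map. We define $X\cup_\varphi e^n$ by attaching to
$X$ a simplicial mapping cylinder of $\varphi$, and then the cone over its free end. If $\varphi$ is
an embedding, we may use the ordinary cylinder. Recall that a simplicial mapping cylinder collapses to
its target, and here it has dimension at most $n$.

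\begin{lemma}\label{l:htpy}
Let $X$ be a polyhedron over $B$. If $\varphi_0$ and $\varphi_1$ are homotopic in $X\setminus B$, then
$X\cup_{\varphi_0}e^n\sim X\cup_{\varphi_1}e^n$.
\end{lemma}

\begin{proof}
Let $X'$ be $X$ with both mapping cylinders attached, and let $\Sigma_0$ and $\Sigma_1$ be their free
ends. These are disjoint spheres. An unused cylinder can be collapsed, so it suffices to prove that
$X'\cup(c*\Sigma_0)\sim X'\cup(c*\Sigma_1)$.

Put $S=S^{n-1}$. Choose a PL map $F\colon S\times I\to X'\setminus B$ that sends $S\times\{k\}$
homeomorphically onto $\Sigma_k$ for $k=0,1$. Take a triangulation $T$ of $S\times I$ such that $F$ is
affine on simplices and the projection to a triangulation of $S$ is simplicial.

\emph{Embedding the skeleton of $T$.} For $\tau\in T$, define $V_\tau$ and $W_\tau$ by induction on
dimension. Put
\[
  V_\tau=F(\tau)\cup\bigcup_{\rho\subsetneq\tau}W_\rho ,
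\]
where $\rho$ runs over the proper faces of $\tau$. For $\dim\tau<n$, put $W_\tau=F(\tau)$ if
$\tau\subset S\times\partial I$, and otherwise put $W_\tau=w_\tau*V_\tau$ with a new vertex $w_\tau$.
By induction and~\ref{C:cone}, $\dim V_\tau\le\dim\tau$, and $V_\tau$ collapses to the convex polytope
$F(\tau)$. So each $V_\tau$ is collapsible, and $X^+=X'\cup\bigcup W_\tau$ is a polyhedron over $B$
that collapses to $X'$.

Embed $\sk_{n-1}T$ in $X^+$ as follows. On $S\times\partial I$ use $F$. Send any other simplex $\tau$,
regarded as a cone over $\partial\tau$, to the cone with vertex $w_\tau$ over the image of
$\partial\tau$. We identify $\sk_{n-1}T$ with its image. Then $\partial\sigma\subseteq V_\sigma$ for
every $n$-simplex $\sigma\in T$.

\emph{Moving the cone.} Let $G_0=(\sk_{n-2}S)\times I$. Call a subcomplex $G\subseteq T$ a
\emph{section} if it consists of $G_0$ and, for each $(n-1)$-simplex of $S$, one $(n-1)$-simplex
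projecting onto it. For $k=0,1$, the section $G=G_0\cup(S\times\{k\})$ collapses to $S\times\{k\}$.
For this section, therefore, $X^+\cup(c*G)\searrow X'\cup(c*\Sigma_k)$.

The $n$-simplices over a given $(n-1)$-simplex of $S$ are stacked in a linear order. Each such
$\sigma$ has a lower facet $\tau$ and an upper facet $\tau'$, and its other facets lie in $G_0$. So we
can pass from the bottom section to the top one by steps $G\to G'$, each replacing some $\tau$ by the
corresponding $\tau'$. It remains to show that $X^+\cup(c*G)\sim X^+\cup(c*G')$ for such a step.

Triangulate $X^+$ so that the simplices of $\sk_{n-1}T$ are subcomplexes and $V_\sigma$ is a
simplicially collapsible subcomplex. Apply Lemma~\ref{l:cone} with $W=V_\sigma$ to both polyhedra.
They become $X^*\cup(c*G)$ and $X^*\cup(c*G')$, with the same $X^*$, and $X^*$ contains the cone
$w*\partial\sigma$. These two polyhedra differ by a flip, with sphere
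$(w*\partial\sigma)\cup(c*\partial\sigma)$ and balls $c*\tau$ and $c*\tau'$.
\end{proof}

\subsection{Realising flips by collapses}

\begin{definition}
For polyhedra $X$ and $Y$ over $B$, write $X\Rightarrow Y$ if the following holds. For every
subpolyhedron $H$ with $B\subseteq H\subseteq Y$ and $\dim H<n$, there are a polyhedron $L$ over $B$
with $L\searrow X$, a non-degenerate segment $J\subseteq I$, and PL embeddings $i\colon H\to L$ and
$j\colon Y\times J\to L\times I$ such that
\begin{enumerate}[label=(\alph*),nosep]
\item $i|_B=\id$, and $j(y,s)=(i(y),s)$ for $y\in H$;
\item $j(Y\times J)\cap(B\times I)=B\times J$;
\item $L\times I\searrow(B\times I)\cup j(Y\times J)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:km}
If $X\sim Y$, then $X\Rightarrow Y$.
\end{proposition}

\begin{proof}
If $X\searrow Y$, take $L=X$. If $Y\searrow X$, take $L=Y$. In both cases take $J=I$ and the
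inclusions. It remains to treat a flip and to prove that $\Rightarrow$ is transitive.

\emph{A flip.} Let $X=Z\setminus\mathring D$ and $Y=Z\setminus\mathring D'$, and let $H\subseteq Y$ be
given. Choose an $n$-ball $D_1\subset\mathring D\setminus H$ and a collar $\partial D_1\times[1,3]$ of
its boundary in $D_1$. For $k=1,2,3$, let $D_k\subseteq D_1$ be the ball bounded by
$\partial D_1\times\{k\}$. Put $L=Z\setminus\mathring D_3$. Since $D\setminus\mathring D_3$ is an
annulus, $L\searrow X$.

For convenience, replace $I$ by $[0,3]$, and let $J=[0,1]$. Consider the subpolyhedron
\[
  U=\bigl((Y\setminus\mathring D_3)\times[0,1]\bigr)\cup
    \bigl((D_2\setminus\mathring D_3)\times[1,2]\bigr)\cup
    \bigl((\Sigma\setminus\mathring D_3)\times[2,3]\bigr)
\]
of $L\times[0,3]$. We reach $U\cup(B\times[0,3])$ by three collapses, each an instance
of~\ref{C:prod}.
\begin{enumerate}[nosep]
\item Collapse $L\times[1,3]$ to
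  $(L\times\{1\})\cup\bigl(((\Sigma\setminus\mathring D_3)\cup B)\times[1,3]\bigr)$.
\item Collapse $D'\times[0,2]$ to $(\partial D'\times[0,2])\cup(D'\times\{2\})$. This is allowed
  because $\mathring D'$ is open in $L$.
\item The annulus $N=\Sigma\setminus(\mathring D_2\cup\mathring D')$ collapses to $\partial D_2$ and
  misses $B$. Collapse $N\times[1,2]$ to $(N\times\{1,2\})\cup(\partial D_2\times[1,2])$.
\end{enumerate}

The part of $U$ over the collar is $\partial D_1\times\Gamma$, where
\[
  \Gamma=([1,3]\times[0,3])\setminus([1,2)\times(1,2))
\]
is a U-shaped disc. This disc is a PL product of two segments, whose two ends are
$\{1\}\times[0,1]$ and $\{1\}\times[2,3]$. At the first end, $\partial D_1\times\Gamma$ is attached to
$(Y\setminus\mathring D_1)\times[0,1]$. At the second, it is attached to
$(\Sigma\setminus\mathring D_1)\times[2,3]$, which is the product of an $n$-ball with a segment. Hence
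the identity of $(Y\setminus\mathring D_1)\times J$ extends to a PL homeomorphism
$j\colon Y\times J\to U$. Taking $i$ to be the inclusion, we get (a)--(c).

\emph{Transitivity.} Let $X\Rightarrow Y\Rightarrow Z$, and let $H\subseteq Z$ be given. Take data
$(L_2,J_2,i_2,j_2)$ for $Y\Rightarrow Z$ and $H$. Put
\[
  C=\overline{L_2\setminus Y},\qquad H_1=Y\cap(C\cup i_2(H)).
\]
Then $B\subseteq H_1$ and $\dim H_1<n$. Take data $(L_1,J_1,i_1,j_1)$ for $X\Rightarrow Y$ and $H_1$.
Let $L$ be the result of gluing $C$ to $L_1$ along $i_1|_{C\cap Y}$. Since $C\searrow C\cap Y$, we
have $L\searrow L_1\searrow X$.

By (a), $j_1$ extends, by the inclusion of $C\times J_1$, to an embedding
$\bar\jmath\colon L_2\times J_1\to L\times I$. Its image meets $B\times I$ in $B\times J_1$. Using
$I\searrow J_1$ and then (c), we obtain
\[
  L\times I\searrow(L_1\times I)\cup(C\times J_1)\searrow(B\times I)\cup\bar\jmath(L_2\times J_1).
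\]
Now identify $J_1$ affinely with $I$, and perform the collapse (c) for $Y\Rightarrow Z$ inside
$\bar\jmath(L_2\times J_1)$. The composite $\bar\jmath\circ j_2$ has the required properties.
Condition (a) holds because $i_2(H)\subseteq H_1\cup C$.
\end{proof}

\section{Freely contractible polyhedra that do not collapse}

\subsection{The swindle}
Suppose that two disjoint pieces $A_0$ and $A_1$ attached to $B$ cancel each other up to $\sim$.
Proposition~\ref{p:km} gives one cylinder in which a collapse creates this pair, and another in which
a collapse destroys it. We tilt the second cylinder, so that it joins the $A_0$ of one pair to the
$A_1$ of the next. An unpaired copy of $A_0$ can then be pushed off to infinity.

\begin{proposition}\label{p:swindle}
Let $Y=A_0\cup B\cup A_1$ be a polyhedron over $B$, where $A_0$ and $A_1$ are disjoint subpolyhedra.
Assume that $Y\sim B$. Then there are polyhedra $L\subseteq V'\subseteq V$ with $\dim L\le n$ and
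$\dim V\le n+1$, and a copy of $B$ in $V'$, with the following properties.
\begin{enumerate}[nosep]
\item $V'\searrow L$, the inclusion $B\subseteq V'$ is a homotopy equivalence, and $V$ collapses to a
  copy of $V'\cup_B(B\cup A_0)$.
\item The polyhedron $P=V\cup(v*L)$ has a free deformation retraction to $v$ that is PL on
  $P\times[0,t]$ for all $t<1$.
\item If $P$ is collapsible, then $V\searrow L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Y\Rightarrow B$, there is a polyhedron $E$ over $B$ with
\begin{equation}\label{e:kill}
  E\searrow Y,\qquad E\times I\searrow B\times I.
\end{equation}
Put $C=\overline{E\setminus Y}\cup B$ and $H=C\cap Y$. Then $\dim H<n$ and $C\searrow H$. Since
$B\Rightarrow Y$, there are $M\searrow B$, a segment $J=[a,b]\subseteq I$, and embeddings
$i\colon H\to M$ and $j\colon Y\times J\to M\times I$ that satisfy (a), (b) and
\begin{equation}\label{e:make}
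  M\times I\searrow(B\times I)\cup j(Y\times J).
\end{equation}
Identify $H$ with $i(H)$, and let $L=M\cup_HC$. Then $L\searrow M\searrow B$.

We work in $L\times\R$, with the shift $\lambda(x,s)=(x,s+2)$. Choose a PL function
$\theta\colon E\to[0,2]$ that equals $0$ on $A_0$ and $2$ on $A_1$. Define
$e\colon E\times J\to L\times\R$ by
\[
  e(x,s)=\begin{cases}(x,s+\theta(x)),&x\in C,\\ j(x,s),&x\in A_0,\\ \lambda j(x,s),&x\in A_1.\end{cases}
\]
These formulas agree on the overlaps by (a). Put $E_0=e(E\times J)$ and $E_1=\lambda E_0$.

The map $e$ sends $(C\setminus H)\times J$ outside $M\times\R$, and $B\times J$ into $B\times\R$. By
(b), it sends $(A_0\setminus B)\times J$ into $(M\setminus B)\times[0,1]$, and
$(A_1\setminus B)\times J$ into $(M\setminus B)\times[2,3]$. It follows that $e$ is an embedding, and
that
\begin{equation}\label{e:meet}
  E_0\cap(B\times\R)=e(B\times J),\qquad E_0\cap E_1=\varnothing.
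\end{equation}
For the last equality, note that $b-a<2$, and that $j(A_0\times J)$ and $j(A_1\times J)$ are disjoint.
Now define
\begin{gather*}
  C^+=\{(x,s)\mid x\in C,\ s\ge\theta(x)+a+2\},\\
  \Omega'=(B\times[0,\infty))\cup(M\times[2,\infty))\cup C^+,\qquad \Omega=\Omega'\cup E_0.
\end{gather*}
Then $\lambda\Omega\subseteq\Omega$. Moreover $E_0\subseteq L\times[0,3]$, and both $\Omega$ and
$\Omega'$ contain $L\times[5,\infty)$.

\emph{Claim: finitely many elementary collapses take $\Omega$ to $\lambda\Omega$.} We proceed in five
steps.
\begin{enumerate}[label=(\roman*)]
\item The region $\{(x,s)\mid x\in C,\ b+2\le s-\theta(x)\le a+4\}$ is a product of $C$ with a
  segment. Since $C\searrow H$, it collapses to the union of its two ends and its part over $H$. That
  part lies in $M\times[2,\infty)$. What is left of $\Omega$ is
  \[
    (B\times[0,\infty))\cup(M\times[2,\infty))\cup E_0\cup E_1\cup\lambda C^+.
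  \]
\item The sets $E_0$, $E_1$ and $\lambda C^+$ meet $M\times(3,4)$ only inside $B\times\R$. So we may
  collapse $M\times[3,4]$ to $(M\times\{3,4\})\cup(B\times[3,4])$.
\item By~\eqref{e:make}, $M\times[2,3]$ collapses to $(B\times[2,3])\cup\lambda j(Y\times J)$. Outside
  $B\times\R$, the latter set consists exactly of the points of $E_0\cup E_1$ that lie in
  $M\times[2,3]$. After this collapse we have $(B\times[0,2])\cup E_0\cup\lambda\Omega$.
\item By~\eqref{e:meet}, $E_0$ now meets the rest only in $e(B\times J)$. Collapse it to that set
  using~\eqref{e:kill}.
\item Collapse $B\times[0,2]$ to $B\times\{2\}$. This leaves $\lambda\Omega$ and proves the claim.
\end{enumerate}

Let $V$ and $V'$ be the parts of $\Omega$ and $\Omega'$ with $s\le6$. Identify $L$ with
$L\times\{6\}$, and use $B\times\{a\}$ as the copy of $B$.

By~\ref{C:cyl}, $V'\searrow L$. Since $L\searrow B$, the inclusion of $B\times\{a\}$ in $V'$ is a
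homotopy equivalence. We have $E_0\cap V'=e((B\cup A_1)\times J)$, and
\[
  E\times J\searrow Y\times J\searrow((B\cup A_1)\times J)\cup(A_0\times\{a\}).
\]
So $V\searrow V'\cup e(A_0\times\{a\})$, which proves (1).

Identify $L\times[6,\infty)$ with $(v*L)\setminus\{v\}$ by a locally PL homeomorphism. Then
$P=\Omega\cup\{v\}$. The sets $P_k=\lambda^k\Omega\cup\{v\}$ are compact subpolyhedra of $P$ that
shrink to $v$. By the claim, $P_k\searrow P_{k+1}$. Choose a PL free deformation retraction of $P_k$
onto $P_{k+1}$, and run it during the time interval $[1-2^{-k},1-2^{-k-1}]$. Concatenate these, and
put $h_1(P)=\{v\}$. Since $h_t(P)\subseteq P_k$ for $t\ge1-2^{-k}$, the map $h$ is continuous at
$t=1$. It is free, and this proves (2).

Finally, if $P$ is collapsible, then $P\searrow v$ by~\ref{C:simp}. As $V$ contains the collar
$L\times[5,6]$, the spaces $P\setminus\{v\}$ and $V\setminus L$ are semialgebraically homeomorphic. So
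(3) follows from Lemma~\ref{l:exc}.
\end{proof}

\subsection{Dimension four}

\begin{proof}[Proof of Theorem~\ref{t:four}]
Take $n=3$. Let $K$ be a finite $2$-complex with fundamental group
$\pi=\langle g\mid g^5\rangle$, and let $B$ be the $2$-skeleton of the cell complex $K\times I$. Then
$B$ contains disjoint copies $K_0$ and $K_1$ of $K$, and both inclusions are isomorphisms on
fundamental groups. The element
\[
  u=1-g-g^4\in\Z\pi
\]
is a unit, with inverse $1-g^2-g^3$. It is not of the form $\pm g^k$. As $\Z\pi$ is commutative,
taking determinants shows that $u$ represents a non-zero element of $\Wh(\pi)$.

Identify $B$ with $B\times\{0\}\subset B\times I$. Let $G$ be $B\times I$ with two $2$-spheres $S_0$
and $S_1$ attached, each $S_k$ at one point of $K_k\times\{1\}$. The spheres give classes
$x_0,x_1$ in the $\Z\pi$-module $\pi_2(G\setminus B)$. For classes $\alpha,\beta$ in this module, let
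$G(\alpha,\beta)$ be $G$ with $3$-cells attached along $\alpha$ and $\beta$.

By Lemma~\ref{l:htpy}, the $\sim$-class of $G(\alpha,\beta)$ is well defined. By the same lemma, it
does not change when a $\Z\pi$-multiple of one entry is added to the other. Four such operations give
\begin{align*}
  (ux_0,\ u^{-1}x_1)&\to(ux_0,\ x_0+u^{-1}x_1)\to(x_0+(u^{-1}-1)x_1,\ x_0+u^{-1}x_1)\\
  &\to(x_0+(u^{-1}-1)x_1,\ x_1)\to(x_0,\ x_1).
\end{align*}
The multipliers are $u^{-1}$, $1-u$, $-1$ and $1-u^{-1}$. We may take $G(x_0,x_1)$ to be $B\times I$
with two $3$-balls attached at single points, and this collapses to $B$. Thus
$G(ux_0,u^{-1}x_1)\sim B$.

Represent $ux_0$ by a map to $(K_0\times\{1\})\cup S_0$, and $u^{-1}x_1$ by a map to
$(K_1\times\{1\})\cup S_1$. Let $A_k$ be the union of $K_k\times I$, the sphere $S_k$, and the
corresponding $3$-cell. Then $A_0\cap A_1=\varnothing$. By~\ref{C:prod}, $G(ux_0,u^{-1}x_1)$ collapses
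to $Y=A_0\cup B\cup A_1$. So $Y\sim B$, and Proposition~\ref{p:swindle} gives a polyhedron $P$ with
$\dim P\le4$ and a free deformation retraction of the required kind.

Up to simple homotopy, $B\cup A_0$ is obtained from $B$ by adding a $2$-sphere and a $3$-cell whose
boundary is $u$ times that sphere. So $B\subset B\cup A_0$ is a homotopy equivalence with torsion
$\pm[u]\ne0$. By part (1) of the proposition, together with the excision and composition formulas for
torsion~\cite{Co73}, the inclusion $L\subset V$ also has non-zero torsion. Hence $V$ does not collapse
to $L$, and $P$ is not collapsible by part (3).

To get dimension exactly $m$, attach an $m$-simplex to $P$ at one point. It can be collapsed first, so
the free deformation retraction persists. If the wedge were collapsible, it would collapse to the
wedge point, and then so would $P$.
\end{proof}

\subsection{Dimension three}
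The Andrews--Curtis moves invert a relator, conjugate it, or multiply it by another relator. A
balanced presentation is \emph{stably Andrews--Curtis trivial} if, after adding some new generators
together with relators equal to them, these moves turn its relators into its generators. This holds if
and only if its presentation complex can be deformed to a point through polyhedra of dimension at most
three~\cite{Wr}; see also~\cite[Chapter I]{HMS}.

\begin{proof}[Proof of Theorem~\ref{t:three}]
Include the new generators and relators in $\mathcal P'$. Take $n=2$, and let $B$ be an arc with
endpoints $k_0$ and $k_1$. Let $G$ be $B\times I$ with a wedge of circles attached at $(k_0,1)$ for
the generators of $\mathcal P$, and another at $(k_1,1)$ for those of $\mathcal P'$. Attach $2$-cells
along the relators of both presentations, and call the result $X$.

Inverting a relator does not change $X$. Each of the other moves changes one attaching loop by a
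homotopy in the union of $G\setminus B$ with the remaining cells. By Lemma~\ref{l:htpy}, $X$ is
therefore equivalent to $G$ with a disc on each circle, and so $X\sim B$.

The polyhedron $X$ also collapses to $Y=A_0\cup B\cup A_1$, where $A_0$ and $A_1$ are presentation
complexes of $\mathcal P$ and $\mathcal P'$, joined to $B$ by the arcs $\{k_0\}\times I$ and
$\{k_1\}\times I$. Proposition~\ref{p:swindle} gives a freely contractible $P$ with $\dim P\le3$. By
part (1), $P$ collapses to the one-point union of $A_0$ with the collapsible polyhedron
$V'\cup(v*L)$. Hence $P\searrow A_0$. If $P$ is collapsible, then $A_0\nearrow P\searrow\text{point}$
is a deformation through polyhedra of dimension at most three.
\end{proof}

\section{Injective metrics}

In this section $B(x,r)$ is a closed ball in a metric space $(X,d)$. By~\cite{AP}, $X$ is injective if
and only if every family of balls $B(x_\alpha,r_\alpha)$ with
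$d(x_\alpha,x_\beta)\le r_\alpha+r_\beta$ for all $\alpha,\beta$ has a common point. We call such a
family \emph{compatible}. The proof below selects geodesics by a lexicographic rule. The recursion is
of the kind used to construct extremal functions in the theory of injective hulls~\cite{Is}.

\begin{proof}[Proof of Theorem~\ref{t:inj}]
Fix $p\in X$ and a well-ordering $<$ of $X$. For $x\in X$ and $r\ge0$, put
\[
  r'=\max\{d(p,x)-r,0\},\qquad G(x,r)=B(p,r)\cap B(x,r').
\]
Define $f=f_{x,r}\colon X\to[0,\infty)$ by transfinite recursion:
\begin{equation}\label{e:rec}
  f(z)=\max\Bigl\{0,\ d(z,p)-r,\ d(z,x)-r',\ \sup_{w<z}\bigl(d(z,w)-f(w)\bigr)\Bigr\}.
\end{equation}
By induction, the balls $B(p,r)$, $B(x,r')$ and $B(w,f(w))$ with $w<z$ are compatible, so they have a
common point. For every such point $y$, the triangle inequality gives $f(z)\le d(z,y)$. In particular
$f(z)$ is finite, and by~\eqref{e:rec} the ball $B(z,f(z))$ can be added to the family.

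The whole family has a common point $\gamma(x,r)$, and this point satisfies
$d(z,\gamma(x,r))=f(z)$ for all $z$. The inequality just noted also shows that $\gamma(x,r)$ is the
point $y\in G(x,r)$ for which the function $d(\cdot,y)$ is lexicographically least.

Induction in~\eqref{e:rec} gives $|f_{x,r}(z)-f_{y,s}(z)|\le2d(x,y)+|r-s|$ for all $z$. Hence
\begin{equation}\label{e:lip}
  d(\gamma(x,r),\gamma(y,s))\le2d(x,y)+|r-s|.
\end{equation}
Also $\gamma(x,0)=p$, and $\gamma(x,r)=x$ for $r\ge d(p,x)$.

We claim that $\gamma(\gamma(x,s),r)=\gamma(x,\min\{r,s\})$. Put $y=\gamma(x,s)$. If $r\ge s$, the
claim holds because $d(p,y)\le r$. If $r<s$ and $s\ge d(p,x)$, it holds because $y=x$. In the
remaining case $r<s<d(p,x)$, we have $d(p,y)=s$ and $d(x,y)=d(p,x)-s$. So
\[
  G(y,r)=B(p,r)\cap B(y,s-r)\subseteq G(x,r).
\]
By~\eqref{e:lip}, the smaller set contains $\gamma(x,r)$. The two sets therefore have the same
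lexicographically least point, which proves the claim.

Put $h_0=\id$, and $h_t(x)=\gamma(x,(1-t)/t)$ for $t>0$. On each bounded set, $h_t$ is the identity
for all small $t$. Together with~\eqref{e:lip}, this shows that $h$ is continuous. By the claim, it is
a free deformation retraction to $p$.
\end{proof}

\section{Discussion}

Theorem~\ref{t:tame} relaxes the regularity of $h$. One may also try to relax freeness. A strong
deformation retraction is \emph{semi-free} if $h_s\circ h_t=h_t$ for $s\le t$. Melikhov asked whether
a PL semi-free deformation retraction implies a collapse~\cite[Section 6]{Go}. It does not, already in
dimension three.

\begin{proposition}
The suspension of the dunce hat $D$ has a PL semi-free deformation retraction to a point, but it is
not collapsible.
\end{proposition}

\begin{proof}
Realise the cone over $D$ as $C=\{(sx,s)\mid x\in D,\ s\in I\}$. Since $D$ is contractible, there is a
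PL retraction $r$ of $C$ onto its base. Put $h_0=\id$. For $t>0$, put $h_t(z)=t\,r(z/t)$ if
$z\in tC$, and $h_t(z)=z$ otherwise.

The set $\{(z,t)\mid z\in tC\}$ is a cone over $C\times\{1\}$, and on it $h$ is the conical extension
of $r$. So $h$ is PL. Each $h_t$ is a retraction onto $C\cap\{s\ge t\}$, and these sets decrease with
$t$, so $h$ is semi-free. Apply $h$ to one cone of the suspension, and then collapse the other cone.

On the other hand, $D$ has no free edges. So the points at which the suspension is locally a
half-space form a set of dimension at most one. The suspension is purely $3$-dimensional, and hence no
triangulation of it has a free face.
\end{proof}

The main question left open is whether every freely contractible $3$-polyhedron is collapsible. By
Theorems~\ref{t:four} and~\ref{t:three} and Isbell's result, this is the only undecided dimension, and
a proof would show that summands of stably Andrews--Curtis trivial presentations are again stably
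trivial. That statement is an analogue, for presentations, of the four-dimensional Schoenflies
problem. It would follow from the stable Andrews--Curtis conjecture, which Dynnikov~\cite{Dy} has
recently shown to be equivalent to Zeeman's conjecture. We know no unconditional proof of it.

In the other direction, our four-dimensional example realises a torsion and its inverse by cells of
dimensions two and three. To lower the dimension by this method, one would need to do the same with
cells of dimensions one and two, in such a way that the two pieces cancel by three-dimensional
deformations. We do not know whether this is possible.

\end{document}
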